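\documentclass{amsart}
\usepackage{amssymb}

\newcommand\HH{\mathbb{H}}
\newcommand\MM{\mathbb{M}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Hstar{\HH^*}
\newcommand\Nstar{\omega^*}
\newcommand\Iu{\mathbb{I}_u}
\newcommand\cont{\mathfrak{c}}
\newcommand\CH{\mathsf{CH}}
\newcommand\calB{\mathcal{B}}
\newcommand\calE{\mathcal{E}}
\newcommand\calJ{\mathcal{J}}
\newcommand\calP{\mathcal{P}}
\newcommand\cl{\operatorname{cl}}
\newcommand\Int{\operatorname{int}}
\newcommand\bd{\operatorname{bd}}
\newcommand\ran{\operatorname{ran}}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[The remainder of the half line]
      {A Parovi\v{c}enko Characterization of the Remainder of the Half Line}
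\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, under~$\CH$, the \v{C}ech-Stone remainder~$\Hstar$ of the
half line and its standard subcontinuum~$\Iu$.
They are the only continua of weight~$\cont$ that are $F$-spaces, in which
nonempty $G_\delta$-sets have nonempty interior, and that have an oriented base
along whose members maps can be lifted through open surjections of compact
metrizable spaces.
This solves a problem of Dow and Hart.

It follows that under~$\CH$ a nondegenerate subcontinuum of~$\Hstar$ is
homeomorphic to~$\Hstar$ if and only if it is indecomposable and its nonempty
$G_\delta$-sets have nonempty interior.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Par} Parovi\v{c}enko proved two theorems about~$\Nstar$.
The first says that $\Nstar$ maps onto every compact Hausdorff space of
weight~$\aleph_1$.
The second identifies the space: under the Continuum Hypothesis ($\CH$) it is
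the only compact zero-dimensional $F$-space of weight~$\cont$ without isolated
points in which nonempty $G_\delta$-sets have nonempty interior.
(A compact space is an \emph{$F$-space} if disjoint open $F_\sigma$-sets have
disjoint closures.)

Dow and Hart~\cite{DH01} found the connected counterpart of the first theorem,
with the remainder~$\Hstar$ of $\HH=[0,\infty)$ in the role of~$\Nstar$.
Their paper ends with the problem of finding a counterpart of the second:
topological characterizations, under~$\CH$, of~$\Hstar$ and of the
continua~$\Iu$ ($u\in\Nstar$), the components of $(\omega\times[0,1])^*$.
We solve both parts of this problem.
Parovi\v{c}enko's two conditions stay as they are; the base of clopen sets is
replaced by another kind of base, defined below.

\begin{introtheorem}[$\CH$]\label{thm.main}
A nondegenerate continuum~$X$ of weight\/~$\cont$ is homeomorphic
to\/~$\Hstar$ or to\/~$\Iu$ if and only if
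\begin{enumerate}
\item $X$ is an $F$-space;
\item every nonempty $G_\delta$-subset of $X$ has nonempty interior; and
\item $X$ has an oriented base with the lifting property.
\end{enumerate}
It is homeomorphic to\/~$\Hstar$ if that base is endless, and to\/~$\Iu$ if the
base has end points.
\end{introtheorem}

\subsection*{Oriented bases}

The regular closed subsets of a continuum~$X$ form a Boolean algebra, with join
$B\cup D$, meet $B\wedge D=\cl\Int(B\cap D)$ and complement
$B^c=\cl(X\setminus B)$.
An \emph{oriented base} is a subalgebra~$\calB$ that is a base for the closed
sets, together with two disjoint closed subsets $B^0$ and~$B^1$ of each
$B\in\calB$, its sets of \emph{left} and \emph{right ends}.
Writing $\partial B=\chi_{B^1}-\chi_{B^0}$ for the difference of their
characteristic functions we require:
\begin{itemize}
\item[(O1)] the boundary $\bd B$ is contained in $B^0\cup B^1$;
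\item[(O2)] if $B\wedge D=\emptyset$ then
            $\partial(B\cup D)=\partial B+\partial D$; and
\item[(O3)] every component of~$B$ contains exactly one point of~$B^0$ and
            exactly one point of~$B^1$, except that for $B=X$ we also allow
            $X^0=X^1=\emptyset$.
\end{itemize}
In the exceptional case the base is \emph{endless}.
Otherwise $X^0=\{a\}$ and $X^1=\{b\}$, and $a$ and~$b$ are its
\emph{end points}.
The finite unions of nondegenerate closed intervals form an oriented base with
end points in the arc, and an endless one in the circle.

\subsection*{The lifting property}

A map from~$\Nstar$ to a compact metrizable space can be lifted through any
surjection of compact metrizable spaces.
Example~3.2 of~\cite{DH01} shows that for~$\Hstar$ this fails, the surjection
being the one that wraps $[0,1]$ around the circle.
That surjection is not open, and we shall see that for open ones all is well.

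We say that a pair $(Z,Z_0)$, where $Z_0\subseteq Z$, has the
\emph{lifting property} if, whenever $g:L\to K$ is an open surjection between
compact metrizable spaces and $f:Z\to K$ and $h_0:Z_0\to L$ are maps with
$g\circ h_0=f\restriction Z_0$, there is an extension $h:Z\to L$ of~$h_0$ with
$g\circ h=f$.
An oriented base has the lifting property if all pairs $(B,B^0)$ and $(B,B^1)$
have it.
For an endless base this includes the pair $(X,\emptyset)$.

\subsection*{Subcontinua}

Every nondegenerate indecomposable subcontinuum of~$\Hstar$ turns out to
satisfy (1) and~(3).
We can therefore recognize all copies of~$\Hstar$ inside~$\Hstar$.

\begin{introtheorem}[$\CH$]\label{thm.sub}
A nondegenerate subcontinuum~$Y$ of\/~$\Hstar$ is homeomorphic to\/~$\Hstar$ if
and only if it is indecomposable and every nonempty $G_\delta$-subset of\/~$Y$
has nonempty interior in~$Y$.
\end{introtheorem}

\subsection*{Earlier work}

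In \cite{DH93} Dow and Hart showed, assuming~$\CH$, that all~$\Iu$ are
homeomorphic, and that $\Hstar$ is homeomorphic to the remainders of many
ordered spaces and to the layers of countable cofinality in~$\Iu$.
Those spaces are presented as reduced products, and they are compared factor by
factor.
By work of Farah and Shelah~\cite{FS} the algebra $C(\Hstar)$ is countably
saturated, so that under~$\CH$ it is the only countably saturated model of
density~$\cont$ of its own theory.
This description still refers to~$\Hstar$ itself.
Brian~\cite{Brian} proved that under~$\CH$ the shift on~$\Nstar$ is conjugate
to its inverse, and from this Brian, Dow and Hart~\cite{BDH} obtained an
order-reversing autohomeomorphism of~$\Hstar$.
Our conditions do not distinguish left from right, and in
Section~\ref{sec.ext} we recover Brian's theorem.

\subsection*{Outline of the proof}

Finitely many members of an oriented base cut~$X$ into cells, and every cell
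has a successor.
If the cells carry labels then a stretch of consecutive cells spells a word.
In general there are infinitely many cells in the stretch and the word lies in
a free profinite monoid.
The lifting property lets us define these words and realize any prescribed
further labelling of them.
Condition~(2) lets us cut an endless~$X$ into stretches that all spell the same
idempotent word, and condition~(1) makes room for new letters between countably
many old ones.
Together these facts support a back-and-forth construction of
length~$\omega_1$.

The use of idempotents goes back to B\"uchi's application of Ramsey's theorem
to infinite words~\cite{Buchi}.
Profinite words were used as invariants of pseudofinite words by Van Gool and
Steinberg~\cite{vGS} and, in the monadic setting that is closest to ours, by
Linkhorn~\cite{Link}.

All spaces are Hausdorff and all maps are continuous.
We assume $\CH$ only where we say so.

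\section{Algebraic preliminaries}

An \emph{alphabet} is a compact metrizable zero-dimensional space~$A$.
The finite words over~$A$ form a monoid~$A^{<\omega}$, with the empty word~$1$
as its identity.
A set of finite words is \emph{regular} if it is the preimage of a set under a
homomorphism from~$A^{<\omega}$ to a finite monoid whose restriction to~$A$ is
continuous.
By a \emph{profinite monoid} we mean the inverse limit of a sequence of finite
monoids.

The \emph{free profinite monoid}~$W(A)$, see \cite[Chapter~3]{RS}, is a
profinite monoid that contains~$A^{<\omega}$ as a dense submonoid and has the
following properties.
Every map from~$A$ to a profinite monoid extends uniquely to a continuous
homomorphism on~$W(A)$.
Furthermore, $R\mapsto\cl R$ is an isomorphism from the Boolean algebra of
regular sets onto that of the clopen subsets of~$W(A)$.
We need two standard facts.

\begin{lemma}\label{lem.first}
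The point\/~$1$ is isolated in~$W(A)$, and $(c,w)\mapsto cw$ and
$(c,w)\mapsto wc$ are homeomorphisms from $A\times W(A)$ onto
$W(A)\setminus\{1\}$.
\end{lemma}

\begin{proof}
The set $\{1\}$ is regular, and by compactness the image of either map is the
closure of the set of nonempty finite words.
If $C\subseteq A$ is clopen and $R$~is regular then $CR$ and~$RC$ are regular.
Their closures have $C\times\cl R$ as preimage under the respective maps.
Hence both maps are one-to-one.
\end{proof}

\begin{lemma}\label{lem.open}
Let $F$ be a nonempty finite set and let $\pi:W(A\times F)\to W(A)$ be induced
by the projection.
Then $\pi$ maps regular sets to regular sets, and it is an open surjection.
\end{lemma}

\begin{proof}
Let $h:(A\times F)^{<\omega}\to T$ witness that $R$~is regular.
Then $v\mapsto\{h(z):\pi(z)=v\}$ is a homomorphism from~$A^{<\omega}$ to the
monoid of subsets of~$T$, and it witnesses that $\pi[R]$ is regular.
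By compactness $\pi[\cl R]=\cl\pi[R]$, and this set is clopen.
\end{proof}

\section{The conditions are necessary}\label{sec.nec}

For a closed subset~$J$ of~$\HH$ we write $J^*=\Hstar\cap\cl_{\beta\HH}J$.
It is well known that $\Hstar$ has weight~$\cont$, is an $F$-space~\cite{GH},
satisfies condition~(2)~\cite{FG}, and is indecomposable~\cite{Bel}.
Closed subspaces of compact $F$-spaces are $F$-spaces.
We regard $\Iu$ as a component of~$\MM^*$, where $\MM=\bigcup_n[2n,2n+1]$.

\subsection*{The standard base}

Let $\calJ$ be the Boolean algebra of unions of locally finite families of
nondegenerate closed intervals in~$\HH$.
For $J\in\calJ$ let $J^0$ and~$J^1$ be the sets of left and right end points of
the components of~$J$.
We put $\calB_\HH=\{J^*:J\in\calJ\}$ and $(J^*)^i=(J^i)^*$.

If $J$ has finitely many components then $J^*$ is empty or all of~$\Hstar$, and
it has no ends.
If $J$ has components $J_0$, $J_1$,~\dots\ then the components of~$J^*$ are the
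sets $\bigcap_{U\in p}\bigl(\bigcup_{n\in U}J_n\bigr)^*$, where
$p\in\Nstar$; see \cite[Section~2]{Hart}.
This gives~(O3).
It also shows that the open set
$\Hstar\setminus(J^c)^*=J^*\setminus(J^0\cup J^1)^*$ is dense in~$J^*$.
Hence $J\mapsto J^*$ is a homomorphism into the algebra of regular closed
sets, and (O1) holds.
The kernel consists of the bounded sets.
So the ends depend on~$J^*$ only, and (O2) follows from the same identity
in~$\HH$.
As $\calB_\HH$ is a base for the closed sets, it is an endless oriented base.

\begin{lemma}\label{lem.lift}
If $B\in\calB_\HH$ and $Z$ is a closed subset of~$B$ then $(Z,Z\cap B^0)$ and
$(Z,Z\cap B^1)$ have the lifting property.
\end{lemma}

\begin{proof}
Let $B=J^*$ be nonempty and let $g:L\to K$, \ $f:Z\to K$ and
$h_0:Z\cap B^0\to L$ be given.
Embed $K$ and~$L$ in the Hilbert cube~$Q$, viewed as a convex subset of Hilbert
space, and extend $f$ and~$h_0$ to maps $\varphi,\psi:\beta\HH\to Q$.
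Choose $t_0<t_1<\cdots$ in~$J$, tending to infinity and including all points of
$J^0\cup J^1$, such that the diameter of $\varphi\bigl[[t_i,t_{i+1}]\bigr]$
tends to~$0$ as $i$ runs through $I=\{i:[t_i,t_{i+1}]\subseteq J\}$.

Let $k_i$ be a point of~$K$ nearest to~$\varphi(t_i)$.
Choose $l_i\in g^{-1}(k_i)$ nearest to~$\psi(t_i)$ if $t_i\in J^0$, and nearest
to~$l_{i-1}$ otherwise.
Map $J$ into~$Q$ by sending $t_i$ to~$l_i$ and interpolating linearly, and let
$h$ be the restriction to~$Z$ of the \v{C}ech-Stone extension of this map.

Let $y\in Z$.
The sets $U\subseteq I$ with
$y\notin\bigl(\bigcup_{i\in U}[t_i,t_{i+1}]\bigr)^*$ form a proper ideal that
contains the finite sets; let $p$ be an ultrafilter on~$I$ disjoint from it.
Along~$p$ the points $\varphi(t_i)$ and~$\varphi(t_{i+1})$ converge to~$f(y)$,
hence so do $k_i$ and~$k_{i+1}$.
Since $g$~is open, $k\mapsto g^{-1}(k)$ is continuous for the Hausdorff metric,
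so $d(l_i,l_{i+1})\to0$ along~$p$.
It follows that $h(y)=\lim_p l_i\in L$ and $g(h(y))=f(y)$.

If $y\in Z\cap B^0$ then $y$ is the limit of points $t_i\in J^0$ along an
ultrafilter.
Along it we have $k_i\to f(y)$ and $\psi(t_i)\to h_0(y)\in g^{-1}(f(y))$.
Hence $d(l_i,\psi(t_i))\to0$ and $h(y)=h_0(y)$.

If $B^1$ is nonempty then all components of~$J$ are bounded, and for the second
pair we choose the~$l_i$ from right to left in each component.
\end{proof}

\subsection*{Bases for subcontinua}

We use the following fact, which is Theorem~5.9 of~\cite{Hart}:
if two subcontinua of~$\Hstar$ meet and one of them is indecomposable, then one
contains the other.

\begin{proposition}\label{prop.sub}
Every nondegenerate indecomposable subcontinuum of\/~$\Hstar$ has an endless
oriented base with the lifting property.
Every\/~$\Iu$ satisfies conditions\/ {\rm(1)--(3)}, with a base that has end
points.
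\end{proposition}

\begin{proof}
Call the continuum~$Y$, and let $G=\Hstar$ in the first case and $G=\MM^*$ in
the second.
Consider $B\in\calB_\HH$ with $B\subseteq G$.
We claim that either $B\cap Y$ is a union of components of~$B$, or
$Y\subseteq B\setminus(B^0\cup B^1)$.
For $Y=\Iu$ the former always holds.
Let $Y$ be indecomposable and let $C$ be a component of~$B$ that meets~$Y$ but
is not contained in it; then $Y\subseteq C$.
If $Y$ contained an end of~$C$ then it would meet a component~$C'$ of~$B^c$.
One of the nondegenerate continua $Y$ and~$C'$ would then be contained in
$C\cap C'$, which has at most two points.
This proves the claim.

Put $B^-=G\wedge B^c$.
By the claim $B\cap Y=\cl(Y\setminus B^-)$, and likewise
$B^-\cap Y=\cl(Y\setminus B)$.
So $B\mapsto B\cap Y$ is a homomorphism from the members of~$\calB_\HH$
below~$G$ onto an algebra of regular closed subsets of~$Y$, which is a base.
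We give $B\cap Y$ the ends $B^i\cap Y$.
As $\partial B$ vanishes on~$Y$ when $B\cap Y=\emptyset$, property~(O2)
of~$\calB_\HH$ shows that this is well defined and that (O2) holds in~$Y$.
Property~(O1) is clear, (O3) follows from the claim, and the lifting property
follows from Lemma~\ref{lem.lift}.

It remains to check (2) for~$\Iu$.
A nonempty $G_\delta$-set contains the intersection of nonempty sets
$J_k^*\cap\Iu$, where $\MM=J_0\supseteq J_1\supseteq\cdots$ belong to~$\calJ$.
Let $J\subseteq\MM$ agree on $[2n,2n+1]$ with~$J_k$, where $k\le n$ is largest
such that $J_k$ meets that interval.
Then $J^*\cap\Iu$ is a nonempty regular closed subset of~$\Iu$ and it is
contained in every~$J_k^*$.
\end{proof}

\section{Grids and cells}

In this section and the next two, $X$ is a nondegenerate continuum with an
oriented base~$\calB$.
If $\calB$ is endless then all mention of the end points $a$ and~$b$ should be
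ignored.

If $F$ and~$G$ are disjoint closed sets then by compactness some $B\in\calB$
\emph{separates} $F$ from~$G$, that is, $F\subseteq\Int B$ and
$B\cap G=\emptyset$.
A relatively clopen subset~$D_1$ of a member~$D$ of~$\calB$ belongs to~$\calB$,
because $D_1=D\wedge B$ if $B$ separates $D_1$ from $D\setminus D_1$.
By~(O2) its sets of ends are $D_1\cap D^0$ and $D_1\cap D^1$.

A \emph{partition} is a finite family~$\calP$ of nonempty members of~$\calB$
that covers~$X$ and whose pairwise meets are empty; in the endless case we
exclude~$\{X\}$.
Its \emph{cells} are the components of its members, and its \emph{grid} is
$V=\bigcup_{D\in\calP}D^0$.
The cell with left end~$x$ is denoted~$[x]$.
For $D\in\calP$ the quotient map onto the space of components of~$D$ restricts
to homeomorphisms on~$D^0$ and on~$D^1$.
Hence $V$ is zero-dimensional, and the maps that send a point of~$D$ to the
ends of its component are continuous.

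Suppose $y$ lies in two members $D$ and~$D_1$ of~$\calP$.
Then it is a boundary point of both, and (O1) and~(O2) force
$\partial D(y)=-\partial D_1(y)\neq0$.
So $y$ lies in no third member and $\partial X(y)=0$.
If $y$ lies in only one member~$D$ then $\partial D(y)=\partial X(y)$.
Therefore $V=\{a\}\cup\bigcup_{D\in\calP}\bd D$, and neither $a$ nor~$b$ lies
in any of these boundaries.
Each point of $V\setminus\{a\}$ lies in two cells, as the left end of one and
the right end of the other; all other points of~$X$ lie in one cell.
We define the \emph{successor map} $\sigma:V\to V$ by letting $\sigma x$ be the
right end of~$[x]$, with the convention that $\sigma x=a$ if that right end
is~$b$.
It is a homeomorphism.

For a clopen subset~$P$ of~$V$ we put $|P|=\bigcup_{x\in P}[x]$.

\begin{lemma}\label{lem.cells}
The map $P\mapsto|P|$ is a Boolean embedding into~$\calB$.
If $P'$ is the set of right ends of the cells $[x]$ with $x\in P$, then
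$|P|^0=P\setminus P'$ and $|P|^1=P'\setminus P$.
Every $B\in\calB$ with $\bd B\subseteq V$ is of the form~$|P|$.
\end{lemma}

\begin{proof}
The set $|P|$ is the union of one relatively clopen subset of each member
of~$\calP$, and (O2) gives $\partial|P|=\chi_{P'}-\chi_P$.
This proves the first two statements.
Now let $\bd B\subseteq V$ and $D\in\calP$.
At a common point~$y$ of $D\wedge B$ and $D\wedge B^c$ we would have
$\partial D(y)=0$, as above.
But $y\in D\cap\bd B\subseteq D\cap V$, so $y$ would be an end of~$D$.
Hence the two sets are disjoint and $D\wedge B$ is clopen in~$D$.
\end{proof}

Taking common refinements of partitions we see that the union of two grids is a
grid, and that $V\cup\bd B$ is a grid for every grid~$V$ and $B\in\calB$.

\begin{lemma}\label{lem.refine}
Let $M\subseteq V$ be grids, with successor maps $\sigma_M$ and~$\sigma$.
Then $M$ is clopen in~$V$, and every $V$-cell $[x]$ lies in a unique $M$-cell.
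The left end $\rho(x)$ of that $M$-cell depends continuously on~$x$, and
\[
\rho(x)=x\text{ if }x\in M,\quad
\rho(\sigma x)=\rho(x)\text{ if }\sigma x\notin M,\quad
\sigma_M\rho(x)=\sigma x\text{ if }\sigma x\in M.
\]
In particular the cells of a partition are determined by its grid.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.cells} every member~$D$ of a partition with grid~$M$ is of the
form~$|P|$ for a clopen $P\subseteq V$, and $D^0=P\setminus P'$ is clopen
in~$V$.
This gives everything up to and including the first formula.
If $\sigma x\notin M$ then $\sigma x$ belongs to both $[x]$ and~$[\sigma x]$,
and to only one $M$-cell.
If $\sigma x\in M$ and $x\in P$ then the right end of~$[x]$ is an end of~$D$.
It lies in~$P'$, so it is the right end of the $M$-cell that contains~$[x]$.
For the last statement take $M=V$.
\end{proof}

The next lemma replaces induction along a finite interval.

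\begin{lemma}[Induction]\label{lem.ind}
Let $M\subseteq V$ be grids and let $P$ be clopen in~$V$.
Then $P=V$ in each of the following cases.
\begin{itemize}
\item \emph{Forward:} $M\subseteq P$, and if $x\in P$ and $\sigma x\notin M$
      then $\sigma x\in P$.
\item \emph{Backward:} $\sigma^{-1}[M]\subseteq P$, and if
      $\sigma x\in P\setminus M$ then $x\in P$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $B=|V\setminus P|$ is not all of~$X$.
By Lemma~\ref{lem.cells}, and because $a\in M$, we have $B^0=\emptyset$ in the
first case and $B^1=\emptyset$ in the second.
By~(O3) the set $B$ is empty.
\end{proof}

\section{Words along grids}

From now on $\calB$ has the lifting property.

\subsection*{Lifting walks}

A \emph{graph}~$\Gamma$ consists of two alphabets, $N$~(the nodes) and
$\calE$~(the edges), and maps $e\mapsto e^0$ and $e\mapsto e^1$ from~$\calE$
to~$N$; the edge~$e$ goes from~$e^0$ to~$e^1$.
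A morphism of graphs $\Gamma'\to\Gamma$ is a \emph{covering} if $N'\to N$ is an
open surjection and every edge~$e$ of~$\Gamma$ has exactly one lift from any
given node above~$e^0$ and exactly one lift to any given node above~$e^1$.

Let $M\subseteq V$ be grids; in the endless case we also allow $M=\emptyset$
here.
Put $P=V\setminus\sigma^{-1}[M]$.
A \emph{walk} in~$\Gamma$ is a pair of maps $n:V\to N$ and $e:P\to\calE$ such
that $e(x)$ goes from~$n(x)$ to~$n(\sigma x)$.

\begin{lemma}\label{lem.walk}
If\/ $\Gamma'\to\Gamma$ is a covering then every walk $(n,e)$ in\/~$\Gamma$
lifts to a walk $(n',e')$ in\/~$\Gamma'$.
One may prescribe $n'$ to be any given lift of~$n$ on~$M$, or else on
$\sigma^{-1}[M]$.
\end{lemma}

\begin{proof}
Let $K$ be the quotient of the sum of $N$ and $\calE\times[0,1]$ in which
$(e,i)$ is identified with~$e^i$ for $i=0,1$; we write $[e,r]$ for the image
of~$(e,r)$.
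Define $L$ from~$\Gamma'$ in the same way.
These spaces are compact and metrizable, and the covering induces a surjection
$g:L\to K$.

To see that $g$ is open let $l\in L$ and $k_i\to g(l)$; we lift a subsequence
to a sequence that converges to~$l$.
If infinitely many~$k_i$ are nodes this is possible because $N'\to N$ is open.
Otherwise we may assume $k_i=[e_i,r_i]$ with $e_i\to e$ and $r_i\to r$.
Then $l=[e',r]$ for some lift~$e'$ of~$e$.
The map $\calE'\to\calE$ is a pull-back of $N'\to N$, hence open, so the~$e_i$
have lifts that converge to~$e'$.

Let $B=|P|$.
By Lemma~\ref{lem.cells} we have $B^0=M\setminus\sigma^{-1}[M]$ and
$B^1=\sigma^{-1}[M]\setminus M$; also $V\setminus B=M\cap\sigma^{-1}[M]$.
For each member~$D$ of a partition with grid~$V$ choose $\tau_D:D\to[0,1]$ with
value~$0$ on~$D^0$ and $1$ on~$D^1$.
Define $f:B\to K$ by $f(y)=[e(x),\tau_D(y)]$ if $x\in P$ and
$y\in[x]\subseteq D$.
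This is well defined and continuous, and it agrees with~$n$ on $V\cap B$.
Take a lift $h:B\to L$ of~$f$ with the prescribed values on~$B^0$, or on~$B^1$.
Let $n'$ be~$h$ on $V\cap B$ and as prescribed on $V\setminus B$.

Let $x\in P$, say $[x]\subseteq D$, and let $Z$ be the set of lifts of~$e(x)$.
The map $(r,e')\mapsto(r,[e',r])$ is a homeomorphism from $[0,1]\times Z$ onto
$\{(r,l):g(l)=[e(x),r]\}$.
As $Z$ is zero-dimensional, the connected set
$\{(\tau_D(y),h(y)):y\in[x]\}$ determines a single lift~$e'(x)$, which goes
from~$n'(x)$ to~$n'(\sigma x)$.
It depends continuously on $e(x)$ and~$n'(x)$, hence on~$x$.
\end{proof}

\begin{lemma}\label{lem.group}
Let $V$ be a grid.
\begin{enumerate}
\item For every map~$\gamma$ from~$V$ to a finite group~$G$ there is a map
      $\kappa:V\to G$ such that $\kappa(\sigma x)=\kappa(x)\gamma(x)$ whenever
      $\sigma x\neq a$.
\item Every clopen subset of\/ $V\setminus\{a\}$ is the boundary of a member
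      of~$\calB$, which is unique up to complementation.
\item Every nonempty clopen subset of\/~$V$ that contains~$a$ is a grid.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) apply Lemma~\ref{lem.walk}, with $M=\emptyset$ in the endless case and
$M=\{a\}$ otherwise.
The graph $\Gamma$ has one node and edge set~$G$; the graph~$\Gamma'$ has node
set~$G$, and the edges above~$c$ go from~$k$ to~$kc$.

For (2) let $S$ be the given set and take $G=\Z_2$ and
$\gamma(x)=\chi_S(\sigma x)$.
Then $|\kappa^{-1}(1)|$ has boundary~$S$.
Two members of~$\calB$ with boundary~$S$ are unions of cells, and their Boolean
symmetric difference has empty boundary, so it is $\emptyset$ or~$X$.
Statement~(3) follows from~(2).
\end{proof}

\subsection*{Products}

We want to multiply labels in a monoid along the $M$-cells.
Multiplication by a fixed element need not be invertible, so we first make it
invertible by adding memory, a device familiar from reversible
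computation~\cite{Bennett}.

\begin{lemma}\label{lem.prod}
Let $M\subseteq V$ be grids and let $\lambda$ be a map from~$V$ to a profinite
monoid~$T$.
There are unique maps $p,s:V\to T$ such that
\begin{align*}
p(x)&=1&&\text{if }x\in M,&
p(\sigma x)&=p(x)\lambda(x)&&\text{if }\sigma x\notin M,\\
s(x)&=\lambda(x)&&\text{if }\sigma x\in M,&
s(x)&=\lambda(x)s(\sigma x)&&\text{if }\sigma x\notin M.
\end{align*}
\end{lemma}

\begin{proof}
Uniqueness follows by applying Lemma~\ref{lem.ind} in every finite quotient
of~$T$.
Because of uniqueness it suffices to prove existence for finite~$T$.
Let $C$ be the Cantor set and $N'=(T\cup\{\bot\})\times C$, where $\bot$ is a
new point.
For $c\in T$ choose pairwise disjoint nonempty clopen sets
$C_r\subseteq\{rc\}\times C$, for $r\in T$.
Let $\varphi_c$ be an autohomeomorphism of~$N'$ that maps each $\{r\}\times C$
onto~$C_r$ and $\{\bot\}\times C$ onto what remains.

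Let $\Gamma$ have one node and edge set~$T$.
Let $\Gamma'$ have node set~$N'$, with the edges above~$c$ going from~$n$
to~$\varphi_c(n)$.
Lift the walk given by~$\lambda$ so that $n'$ has a constant value in
$\{1\}\times C$ on~$M$.
By forward induction the first coordinate~$p$ of~$n'$ never takes the
value~$\bot$, so it is as required.
For~$s$ use $cr$ instead of~$rc$, reverse the edges, prescribe the first
coordinate~$\lambda(x)$ on~$\sigma^{-1}[M]$, and use backward induction.
\end{proof}

We call $p$ and~$s$ the \emph{prefix} and \emph{suffix maps} of~$\lambda$ with
respect to~$M$, and we write $\lambda^M=s\restriction M$.
Thus $\lambda^M(x)$ is the product of the labels along the $M$-cell of~$x$.
If $\lambda$ takes values in an alphabet~$A$ then we compute products
in~$W(A)$.

\begin{lemma}\label{lem.rules}
Let $M\subseteq M_1\subseteq V$ be grids and $\lambda:V\to T$.
\begin{enumerate}
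\item $(h\circ\lambda)^M=h\circ\lambda^M$ for every continuous homomorphism~$h$
      from~$T$ to a profinite monoid.
\item If $\lambda$ takes values in a closed subsemigroup then so does its
      suffix map.
\item $(\lambda^{M_1})^M=\lambda^M$.
\item If $\lambda=1$ outside~$M_1$ then
      $\lambda^M=(\lambda\restriction M_1)^M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Uniqueness gives~(1), and backward induction in the finite quotients
gives~(2).
For~(3) let $s_1$ be the suffix map of~$\lambda$ with respect to~$M_1$ and
$s_2:M_1\to T$ that of~$\lambda^{M_1}$ with respect to~$M$.
For $y\in M_1$ put $t(y)=1$ if $\sigma_{M_1}y\in M$, and
$t(y)=s_2(\sigma_{M_1}y)$ otherwise; thus $s_2(y)=s_1(y)t(y)$.
With $\rho:V\to M_1$ as in Lemma~\ref{lem.refine} put
$s(x)=s_1(x)\,t(\rho(x))$.
The formulas in that lemma show that $s$ satisfies the recursion for the suffix
map of~$\lambda$ with respect to~$M$, and $s$ agrees with~$s_2$ on~$M_1$.
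In~(4) the suffix map with respect to~$M_1$ is $\lambda$ itself, so (3)
applies.
\end{proof}

\subsection*{Further labellings}

The following lemma says that whatever can be written on a word can also be
written on the cells that spell it.

\begin{lemma}\label{lem.ext}
Let $M\subseteq V$ be grids, let $A$ be an alphabet and $F$ a finite set, and
let $\lambda:V\to A$ be such that $\lambda^M$ is constant with value~$v$.
If $z\in W(A\times F)$ and $\pi(z)=v$ then there is a map $\mu:V\to F$ such that
$(\lambda,\mu)^M$ is constant with value~$z$.
\end{lemma}

\begin{proof}
Let $\Gamma(A)$ have node set $W(A)^2$ and edge set $W(A)\times A\times W(A)$,
where $(w,c,w')$ goes from $(w,cw')$ to $(wc,w')$.
The morphism $\Gamma(A\times F)\to\Gamma(A)$ induced by~$\pi$ is a covering.
Indeed, it is an open surjection on nodes by Lemma~\ref{lem.open}.
If $(z_0,z_1)$ is a node above $(w,cw')$ then by Lemma~\ref{lem.first} we can
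write $z_1=c'z_2$, with $c'$ a letter, in exactly one way, and by the same lemma
$\pi(c')=c$ and $\pi(z_2)=w'$.
So $(z_0,c',z_2)$ is the unique lift of $(w,c,w')$ from that node.
Lifts to a given node are dealt with symmetrically.

The prefix and suffix maps of~$\lambda$ give a walk in~$\Gamma(A)$, with
$n(x)=(p(x),s(x))$ and $e(x)=(p(x),\lambda(x),s(\sigma x))$.
Lift it so that $n'=(1,z)$ on~$M$, and let $s'$ be the second coordinate of~$n'$.
As $\pi(s'(x))=s(x)$, the first letter of~$s'(x)$ is of the form
$(\lambda(x),\mu(x))$, and $\mu$ is continuous by Lemma~\ref{lem.first}.
If $\sigma x\notin M$ then $s'(x)=(\lambda(x),\mu(x))\,s'(\sigma x)$.
If $\sigma x\in M$ then $s(x)$ is a single letter and hence so is~$s'(x)$.
Thus $s'$ is the suffix map of $(\lambda,\mu)$, and it equals~$z$ on~$M$.
\end{proof}

\section{Parovi\v{c}enko's conditions}

We now assume in addition that $X$ satisfies conditions (1) and~(2) of
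Theorem~\ref{thm.main}.

\subsection*{The $F$-space property}

In a compact space two $\sigma$-compact sets, each disjoint from the closure of
the other, have disjoint open $F_\sigma$-neighbourhoods.
In~$X$ they therefore have disjoint closures, and a member of~$\calB$ separates
one from the other.
Recall that a closed set is a \emph{$P$-set} if it misses the closure of every
$F_\sigma$-set that it misses.

\begin{lemma}\label{lem.P}
Every grid, and hence every clopen subset of a grid, is a $P$-set.
\end{lemma}

\begin{proof}
Let the closed sets~$F_k$ be disjoint from the grid~$V$.
Choose $B_k\in\calB$ that separates $V$ from~$F_k$, with
$B_{k+1}\subseteq\Int B_k$.
By the remark above some $E\in\calB$ separates $\bigcup_k\bd B_{2k}$ from
$\bigcup_k\bd B_{2k+1}$.
Consider a cell of the grid $V\cup\bd E$ that meets~$V$.
If it were not contained in~$B_k$ then it would meet $\bd B_j$ for all
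$j\ge k$, which is impossible because it lies in~$E$ or in~$E^c$.
So all cells that meet~$V$ lie in $\bigcap_kB_k$.
The left ends of the other cells form a clopen subset of the grid, so the union
of those cells is closed.
Hence $\bigcap_kB_k$ is a neighbourhood of~$V$.
\end{proof}

\begin{lemma}\label{lem.gp}
Let $V_0\subseteq V_1\subseteq\cdots$ be grids and let $F$ and~$G$ be disjoint
closed sets.
There is $B\in\calB$ that separates $F$ from~$G$ and whose boundary misses
every~$V_n$.
\end{lemma}

\begin{proof}
Take disjoint closed neighbourhoods $F'$ of~$F$ and $G'$ of~$G$.
Split the compact zero-dimensional set $V_n\setminus V_{n-1}$ (with
$V_{-1}=\emptyset$) into two clopen sets $F_n$ and~$G_n$ such that
$F_n\cap G'=G_n\cap F'=\emptyset$.
By Lemma~\ref{lem.P} each of $F\cup\bigcup_nF_n$ and $G\cup\bigcup_nG_n$ misses
the closure of the other.
Let $B$ separate the first set from the second.
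\end{proof}

\begin{lemma}\label{lem.room}
Let $V_0\subseteq V_1\subseteq\cdots$ be grids.
There is $E\in\calB$ whose boundary misses every~$V_n$ and such that, for
every~$n$, the successor map~$\sigma_n$ of $V_n\cup\bd E$ satisfies
\begin{equation}\label{eq.room}
\sigma_n^j(x)\in\bd E\quad\text{for all $x\in V_n$ and $j\ge1$.}
\end{equation}
\end{lemma}

\begin{proof}
We define grids~$U_j$ and sets~$Z_j$, starting with $U_0=V_0$.
For each member~$D$ of a partition with grid~$U_j$ separate $D^0$ from~$D^1$ by
a member of~$\calB$ whose boundary misses $U_j$ and all~$V_n$.
Let $Z_j$ be the union of these finitely many boundaries and put
$U_{j+1}=U_j\cup Z_j\cup V_{j+1}$.
Every $U_j$-cell meets~$Z_j$.
It therefore contains at least two $U_{j+1}$-cells, and so it also
meets~$Z_{j+1}$.

By Lemma~\ref{lem.P} some $E\in\calB$ separates
$\bigcup_nV_n\cup\bigcup_jZ_{2j}$ from $\bigcup_jZ_{2j+1}$.
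Then $\bd E$ misses every~$U_j$ and meets every $U_j$-cell.
It follows that every $V_n$-cell contains infinitely many points of~$\bd E$,
that is, all fibers of $\rho:V_n\cup\bd E\to V_n$ are infinite.

Fix $j\ge1$ and let $P$ be the clopen set of points of~$V_n$ whose first return
to~$V_n$ under~$\sigma_n$ occurs at time~$j$.
By forward induction
\[
V_n\cup\bd E=\rho^{-1}[V_n\setminus P]\cup\bigcup_{i<j}\sigma_n^i[P].
\]
As $\rho(\sigma_n^ix)=x$ for $x\in P$ and $i<j$, the fiber of any point of~$P$
is finite.
So $P$ is empty.
\end{proof}

\subsection*{The $G_\delta$-property}

The next two lemmas concern the endless case, in which every nonempty clopen
subset of a grid is a grid.

\begin{lemma}\label{lem.limit}
If $\calB$ is endless and $M_0\supseteq M_1\supseteq\cdots$ are grids then
$\bigcap_kM_k$ contains a grid.
\end{lemma}

\begin{proof}
Work with the cells of $V=M_0$.
The sets $|M_k|\setminus V$ are open, and they all contain $[x]\setminus V$ if
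$x\in\bigcap_kM_k$.
So their intersection contains a nonempty $B\in\calB$, and $\bd B$ is nonempty
because $X$ is connected.
Let $\sigma$ be the successor map of $V\cup\bd B$ and put
$M=\{x\in V:\sigma x\in\bd B\}$.
This set is clopen, and it is nonempty, as otherwise forward induction would
give $V=V\cup\bd B$.
If $x\in M$ then the $V$-cell of~$x$ is the only one that contains~$\sigma x$.
Since $\sigma x\in|M_k|$ we get $x\in M_k$ for all~$k$.
\end{proof}

\begin{lemma}\label{lem.ramsey}
Let $\calB$ be endless, let $M_0\subseteq V$ be grids and let $\lambda$ be a
map from~$V$ to a profinite monoid~$T$.
There is a grid $M\subseteq M_0$ such that $\lambda^M$ is constant and its value
is idempotent.
\end{lemma}

\begin{proof}
First let $T$ be finite.
For a grid $M\subseteq M_0$ let $T_M$ be the semigroup generated by the values
of~$\lambda^M$.
By Lemma~\ref{lem.rules} it can only shrink when $M$ shrinks.
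Choose a grid $U\subseteq M_0$ for which $G=T_U$ is minimal.
Put $\gamma=\lambda^U$ and let $\sigma$ be the successor map of~$U$.
For every grid $M\subseteq U$ the values of $\gamma^M=\lambda^M$ generate~$G$.

We show that $G$ is a group.
Let $r$ be a value of~$\gamma$.
For $M=\gamma^{-1}(r)$ the values of~$\gamma^M$ lie in the semigroup
$\{r\}\cup rG$.
For $M=\sigma[\gamma^{-1}(r)]$ they lie, by backward induction, in
$\{r\}\cup Gr$.
Lemma~\ref{lem.group} gives a map $U\to\Z_2$ whose value changes with every
application of~$\sigma$; if $M$ is one of its fibers then the values
of~$\gamma^M$ lie in~$GG$.
So all three semigroups equal~$G$, and hence $G=GG=rG=Gr$.
This holds for all generators~$r$, so for all $r\in G$, and $G$ is a group.

Take $\kappa:U\to G$ with $\kappa(\sigma x)=\kappa(x)\gamma(x)$ for all~$x$ and
let $M=\kappa^{-1}(k)$ be a nonempty fiber.
The suffix map of~$\gamma$ with respect to~$M$ is $x\mapsto\kappa(x)^{-1}k$.
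So $\lambda^M$ is constant, its value being the identity of~$G$.

In general write $T$ as the inverse limit of finite monoids~$T_k$ and choose
decreasing grids~$M_k$ that work for the images of~$\lambda$ in~$T_k$.
By Lemma~\ref{lem.rules} a constant idempotent value does not change when the
grid shrinks.
So any grid contained in $\bigcap_kM_k$ is as required.
\end{proof}

\section{The conditions are sufficient}

Theorems~\ref{thm.main} and~\ref{thm.sub} follow from Section~\ref{sec.nec} and
the next result.

\begin{theorem}\label{thm.unique}
Let $X$ and~$Y$ be nondegenerate continua of weight at most\/~$\aleph_1$ that
satisfy conditions\/ {\rm(1)--(3)}, with bases that are both endless or both
have end points.
Then $X$ and~$Y$ are homeomorphic.
\end{theorem}

\subsection*{Matched families}

A \emph{family} in~$X$ is a sequence $\langle S_\alpha:\alpha<\delta\rangle$ of
pairwise disjoint sets, with $\delta\ge1$, such that every $S_0\cup S_\alpha$
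is a grid.
If there are end points we require $S_0=\{a\}$.
Below, $F$ always denotes a finite set of indices that contains~$0$.
The set $V_F=\bigcup_{\alpha\in F}S_\alpha$ is a grid, and we let
$\ell_F:V_F\to F$ be the map with value~$\alpha$ on~$S_\alpha$.
By Lemma~\ref{lem.rules}, if $M\subseteq S_0$ is a grid and $F_1\subseteq F$
then $\ell_{F_1}^M$ is obtained from~$\ell_F^M$ by applying the homomorphism
that erases the letters outside~$F_1$.

We use primes for the corresponding objects in~$Y$.
Two families of the same length, one in~$X$ and one in~$Y$, are \emph{matched}
by grids $M\subseteq S_0$ and $M'\subseteq S_0'$ if for every~$F$
\begin{itemize}
\item $\ell_F^M$ and $(\ell_F')^{M'}$ are constant, with the same value
      $w_F\in W(F)$; and
\item in the endless case, $w_F$ is idempotent.
\end{itemize}
The families remain matched, with the same words, if $M$ and~$M'$ are replaced
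by smaller grids.

Matched families of length~$1$ exist.
If there are end points then both words are the single letter~$0$.
In the endless case take any grids $S_0$ and~$S_0'$ and apply
Lemma~\ref{lem.ramsey} on both sides.
The two values agree because a closed subsemigroup of a profinite monoid that is
generated by one element has only one idempotent.

\subsection*{One step}

\begin{lemma}\label{lem.step}
Let two countable families be matched by $M$ and~$M'$, and extend the one
in~$X$ by a set~$S$.
Then the one in~$Y$ can be extended by a set~$S'$ in such a way that the new
families are matched by grids contained in $M$ and~$M'$.
\end{lemma}

\begin{proof}
Reindex the given families by~$\omega$, keeping the index~$0$ and adding empty
sets if necessary, and give $S$ the index~$\#$.
We identify $n\ge1$ with $\{0,\dots,n-1\}$ and put $n^+=n\cup\{\#\}$.
We may assume that every $\ell_{n^+}^M$ is constant, with value~$w_n^+$ say,
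and that these values are idempotent in the endless case.
If there are end points this is automatic.
In the endless case we shrink~$M$ by applying Lemma~\ref{lem.ramsey} to the map
from~$S_0$ to $\prod_nW(n^+)$ with coordinates~$\ell_{n^+}^{S_0}$.
Erasing $\#$ from~$w_n^+$ gives~$w_n$, and erasing $n$ from~$w_{n+1}^+$
gives~$w_n^+$.

\smallskip\noindent\emph{One grid that records the whole family.}
Apply Lemma~\ref{lem.room} in~$Y$ to the grids~$V_n'$ to get~$E$, and put
$U=S_0'\cup\bd E$.
Let $\sigma$ be the successor map of~$U$ and $\sigma_n$ that of
$V_n'\cup\bd E$.
By~\eqref{eq.room} both $\sigma_n$-neighbours of a point of~$V_n'$ lie
in~$\bd E$.
So the map $\rho:V_n'\cup\bd E\to U$ is the identity on~$S_0'$, and on
$V_n'\setminus S_0'$ it equals~$\sigma_n^{-1}$ and takes values in~$\bd E$.
Its values do not depend on~$n$, because for $y\notin U$ the point $\rho(y)$ is
the left end of the only $U$-cell that contains~$y$.
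Hence the sets $\rho[S_i']$ are pairwise disjoint and clopen in~$U$.

Let $A$ be the ordinal space $\omega+1$.
Define $\lambda:U\to A$ to be~$i$ on~$\rho[S_i']$ and $\omega$ elsewhere; this
map is continuous.
If $x=\rho(y)$ with $y\in V_n'$ then $\sigma^jx=\sigma_n^jy$ for all $j\ge1$,
and neither this point nor its $\sigma_n$-successor lies in~$V_n'$.
Therefore
\begin{equation}\label{eq.space}
\text{if $\lambda(x)<n$ then $\lambda(\sigma^jx)\ge n$ for all $j\ge1$.}
\end{equation}
Using Lemma~\ref{lem.ramsey} in the endless case, we shrink~$M'$ so that
$\lambda^{M'}$ is constant, with value~$v$.

Every map $\mu:U\to2$ yields a candidate $S'=\{x\in\bd E:\mu(x)=1\}$; by
Lemma~\ref{lem.group} it extends the family in~$Y$.
To compute the resulting words define homomorphisms
$\theta_n:W(A\times2)\to W(n^+)$ by
\[
\theta_n(i,j)=
\begin{cases}
0       &\text{if $i=0$,}\\
\#^j\,i &\text{if $0<i<n$,}\\
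\#^j    &\text{if $i\ge n$,}
\end{cases}
\]
where $\#^0$ is the empty word.
Extend $\ell'_{n^+}$ to $V_n'\cup\bd E$ by giving the additional points the
empty word as their label.
Its product along the $U$-cell of~$x$ involves only~$x$, or only $x$
and~$\sigma_nx$, and equals $\theta_n(\lambda(x),\mu(x))$.
By Lemma~\ref{lem.rules}
\begin{equation}\label{eq.theta}
(\ell'_{n^+})^{M'}=\theta_n\circ(\lambda,\mu)^{M'}.
\end{equation}
Taking $\mu=0$ we see that $\varepsilon_n(v)=w_n$, where
$\varepsilon_n:W(A)\to W(n)$ erases the letters that are~${}\ge n$.

By \eqref{eq.theta} and Lemma~\ref{lem.ext} it now suffices to find
$z\in W(A\times2)$ such that $\pi(z)=v$ and $\theta_n(z)=w_n^+$ for all~$n$.
The condition for~$n+1$ implies that for~$n$.
So by compactness it suffices to find, for a fixed~$n$ and a fixed continuous
homomorphism~$h$ from~$W(n^+)$ to a finite monoid~$T$, a word~$z$ with
\begin{equation}\label{eq.goal}
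\pi(z)=v\quad\text{and}\quad h(\theta_n(z))=h(w_n^+).
\end{equation}

\smallskip\noindent\emph{Finding the word.}
Let $m$ be the number of elements of~$T$.
Every power of~$h(\#)$ equals $h(\#)^k$ for some $k<m$.
Let $R$ be the set of finite words $i_1\cdots i_r$ over~$n$ for which there are
$k_1,\dots,k_r<m$ with
\[
h(i_1\#^{k_1}\cdots i_r\#^{k_r})=h(w_n^+).
\]
This is the projection of a regular set of words over $n\times m$, so it is
regular by Lemma~\ref{lem.open}.
The word $w_n^+$ begins with the letter~$0$, so it is a limit of finite words
that begin with~$0$ and have the same $h$-value.
Erasing $\#$ from these gives members of~$R$.
Hence $\varepsilon_n(v)=w_n\in\cl R$.

Let $R_1$ be the regular set of finite words over~$A$ in which every letter
below~$n$ is immediately followed by $m$~letters that are~${}\ge n$.
We show by backward induction that the suffix map~$s$ of~$\lambda$ with respect
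to~$M'$ takes values in~$\cl R_1$.
Note that $\lambda=0$ on~$M'$.
If $\sigma x\in M'$ then $s(x)=\lambda(x)$, and this letter is~${}\ge n$
by~\eqref{eq.space}.
Suppose $\sigma x\notin M'$ and $s(\sigma x)\in\cl R_1$.
If $\lambda(x)<n$ then by~\eqref{eq.space} no $\sigma^jx$ with $j\ge1$ lies
in~$M'$, and $s(\sigma x)$ begins with $m$~letters that are~${}\ge n$.
So, whatever $\lambda(x)$ is, $s(x)=\lambda(x)s(\sigma x)\in\cl R_1$.
In particular $v\in\cl R_1$.

Thus $v$ is a limit of finite words $v'\in R_1$ with $\varepsilon_n(v')\in R$.
For such a~$v'$ write $\varepsilon_n(v')=i_1\cdots i_r$ and take
$k_1,\dots,k_r$ as in the definition of~$R$.
Form a word~$z'$ over $A\times2$ by attaching a~$1$ to the first $k_j$ letters
that follow~$i_j$ in~$v'$, for every~$j$, and a~$0$ to all other letters.
Then $\pi(z')=v'$ and $h(\theta_n(z'))=h(w_n^+)$.
Any cluster point of the words~$z'$, as $v'$ tends to~$v$,
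satisfies~\eqref{eq.goal}.
\end{proof}

\subsection*{The homeomorphism}

\begin{proof}[Proof of Theorem~\ref{thm.unique}]
Fix open bases of size at most~$\aleph_1$ for $X$ and~$Y$.
Starting from any two countable matched families we build families of
length~$\omega_1$, together with decreasing grids that match their countable
initial segments.
At limit stages we use Lemma~\ref{lem.limit} in the endless case.
At each successor stage we attend to one pair of basic open sets with
$\cl O\subseteq O_1$, in~$X$ or in~$Y$, so that all pairs are treated.
If the pair is in~$X$ then we use Lemma~\ref{lem.gp} to separate $\cl O$ from
$X\setminus O_1$ by a member~$B$ of the oriented base whose boundary misses all
earlier sets.
We put $S_\alpha=\bd B$ and get $S_\alpha'$ from Lemma~\ref{lem.step}.
Pairs in~$Y$ are treated symmetrically.

Fix $F$, and let $M$ and~$M'$ be matching grids from a stage beyond~$\max F$.
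Let $h:W(F)\to G=\Z_2^{F\setminus\{0\}}$ count the occurrences of each nonzero
letter modulo~$2$.
Let $s:V_F\to G$ be the suffix map of $h\circ\ell_F$ with respect to~$M$ and put
$\kappa(x)=s(x)+h(\ell_F(x))$.
Then $\kappa(x)=0$ if $\sigma x\in M$, and $\kappa(x)=s(\sigma x)$ otherwise;
also $\kappa=s$ on~$M$.
Hence $\ran\kappa=\{0\}\cup\ran s$.
In the endless case $s$ vanishes on~$M$, because $w_F$ is idempotent.
So in both cases
\[
\kappa(\sigma x)=\kappa(x)+h(\ell_F(\sigma x))
\quad\text{whenever }\sigma x\neq a.
\]
It follows that for $\alpha\in F\setminus\{0\}$ the set
$C_\alpha=|\{x:\kappa(x)_\alpha=1\}|$ has boundary~$S_\alpha$.
It misses $M$ in the endless case and $b$ in the other case, so by
Lemma~\ref{lem.group} it does not depend on the choice of $F$ and~$M$.
We define $C_\alpha'$ in~$Y$ in the same way.
By construction the sets $C_\alpha$ and~$C_\alpha^c$ include arbitrarily small
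neighbourhoods of every point of~$X$, and similarly in~$Y$.

Next we show that $\ran s$ is determined by~$w_F$.
The pairs $(k,\Sigma)$ with $k\in G$ and $\Sigma\subseteq G$ form a finite
monoid under $(k,\Sigma)(k',\Sigma')=(k+k',(\Sigma+k')\cup\Sigma')$.
Let $H$ be the homomorphism on~$W(F)$ that sends a letter~$c$ to
$(h(c),\{h(c)\})$, and let $\Sigma_0$ be the second coordinate of~$H(w_F)$.
The suffix map of $H\circ\ell_F$ is $x\mapsto(s(x),\Sigma(x))$, where
$\Sigma(x)=\{s(x)\}$ if $\sigma x\in M$ and
$\Sigma(x)=\{s(x)\}\cup\Sigma(\sigma x)$ otherwise.
Backward induction gives $\Sigma(x)\subseteq\ran s$ and forward induction gives
$\Sigma(x)\subseteq\Sigma_0$.
Hence $\ran s=\Sigma_0$.

So $\kappa$ and its counterpart in~$Y$ have the same range.
If we let $D_\alpha$ stand for $C_\alpha$ or~$C_\alpha^c$, and $D_\alpha'$ for
the corresponding set in~$Y$, then this says that for all finite meets
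\begin{equation}\label{eq.meet}
\bigwedge_\alpha D_\alpha\neq\emptyset
\quad\text{if and only if}\quad
\bigwedge_\alpha D_\alpha'\neq\emptyset.
\end{equation}
Consider the closed set
\[
\Phi=\bigcap_{0<\alpha<\omega_1}
     \Bigl((C_\alpha\times C_\alpha')\cup
           \bigl(C_\alpha^c\times(C_\alpha')^c\bigr)\Bigr)
\subseteq X\times Y.
\]
For every~$F$ each point of~$X$ lies in a $V_F$-cell, and so in one of the
nonempty meets.
By \eqref{eq.meet} and compactness $\Phi$ projects onto~$X$, and likewise
onto~$Y$.

Suppose $(x,y)$ and $(x,y_1)$ are in~$\Phi$ and $y\neq y_1$.
Choose disjoint neighbourhoods $D_\alpha'$ of~$y$ and $D_\beta'$ of~$y_1$; as
$Y$ is connected we have $\alpha\neq\beta$.
Then $x\in D_\alpha\cap D_\beta$.
These two regular closed sets have disjoint boundaries, so
$D_\alpha\wedge D_\beta\neq\emptyset$, contrary to~\eqref{eq.meet}.
By symmetry $\Phi$ is the graph of a bijection, and by compactness this
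bijection is a homeomorphism.
Note that it maps every $D_\alpha$ onto~$D_\alpha'$.
\end{proof}

\section{Extensions and limitations}\label{sec.ext}

\subsection*{Reversing the orientation}

Interchanging left and right ends turns an oriented base with the lifting
property into another one.
This yields a new proof of Brian's theorem from~\cite{Brian}.

Assume $\CH$ and let $X=Y=\Hstar$, with the base~$\calB_\HH$ on~$X$ and the
reversed base on~$Y$.
For $i<4$ put $S_i=(\omega+\frac i4)^*$ and $S_i'=(\omega+1-\frac i4)^*$, where
the sums denote translates of~$\omega$ in~$\HH$.
On both sides every cell of the grid~$\Nstar$ spells the word~$0123$.
By Lemma~\ref{lem.ramsey} the two families are matched, the common word being
the idempotent in the closed semigroup generated by~$0123$.
Start the construction above with these families.
The resulting homeomorphism maps $S_i$ onto~$S_i'$ for $i=1,2,3$, and it maps
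the cells of $S_1\cup S_2\cup S_3$ to those of $S_1'\cup S_2'\cup S_3'$.
The labels at the two ends of such a cell tell which end is the left one, so
the homeomorphism commutes with the successor maps.
Their third powers, restricted to $S_1$ and~$S_1'$, are copies of the shift
on~$\Nstar$ and of its inverse.

\subsection*{The role of the conditions}

Condition~(2) was used only in the endless case, so it may be omitted from the
characterization of~$\Iu$.
It cannot be omitted for~$\Hstar$.
Under~$\CH$ there are $2^\cont$ mutually non-homeomorphic indecomposable
subcontinua of~$\Hstar$~\cite{DH15}, and by Proposition~\ref{prop.sub} they all
satisfy (1) and~(3).

The lifting property cannot be omitted either.
If we identify the end points of~$\Iu$ then its base becomes an endless
oriented base of the quotient.
The quotient still satisfies (1) and~(2), because the end points are $P$-points
by Lemma~\ref{lem.P}.
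But it is decomposable, so it is not~$\Hstar$.

\subsection*{The Continuum Hypothesis}

The conclusion of Theorem~\ref{thm.main} is equivalent to~$\CH$.
Indeed, every~$\Iu$ has weight~$\cont$ and Proposition~\ref{prop.sub} does not
use~$\CH$, so that conclusion implies that all~$\Iu$ are homeomorphic.
By a result of Dow~\cite{Dow}, see also~\cite{DH93}, this is false if $\CH$
fails.

\section{Some questions}

We used the lifting property with prescribed values in Lemmas~\ref{lem.prod}
and~\ref{lem.ext}.

\begin{question}
Does Theorem~\ref{thm.main} remain true if the lifting property is demanded of
the pair $(X,\emptyset)$ only?
\end{question}

Our proof depends on the fact that every cell has one successor, and it says
nothing about higher dimensions.

\begin{problem}
Characterize $(\mathbb{R}^2)^*$ under~$\CH$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{Bel}
D.~P. Bellamy, \emph{A non-metric indecomposable continuum},
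Duke Mathematical Journal \textbf{38} (1971), 15--20.

\bibitem{Bennett}
C.~H. Bennett, \emph{Logical reversibility of computation},
IBM Journal of Research and Development \textbf{17} (1973), 525--532.

\bibitem{Brian}
W.~Brian, \emph{Does $\mathcal{P}(\omega)/\mathrm{fin}$ know its right hand
from its left?}, arXiv:2402.04358.

\bibitem{BDH}
W.~Brian, A.~Dow and K.~P. Hart,
\emph{$\mathbb{M}^*$, $\mathbb{N}^*$, and $\mathbb{H}^*$}, arXiv:2505.04425.

\bibitem{Buchi}
J.~R. B\"uchi, \emph{On a decision method in restricted second order
arithmetic}, Logic, Methodology and Philosophy of Science (Proceedings of the
1960 International Congress), Stanford University Press, 1962, pp.~1--11.

\bibitem{Dow}
A.~Dow, \emph{On ultrapowers of Boolean algebras},
Topology Proceedings \textbf{9} (1984), 269--291.

\bibitem{DH93}
A.~Dow and K.~P. Hart, \emph{\v{C}ech-Stone remainders of spaces that look like
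$[0,\infty)$}, Acta Universitatis Carolinae, Mathematica et Physica
\textbf{34} (1993), no.~2, 31--39.

\bibitem{DH01}
A.~Dow and K.~P. Hart, \emph{A universal continuum of weight~$\aleph$},
Transactions of the American Mathematical Society \textbf{353} (2001),
1819--1838.

\bibitem{DH15}
A.~Dow and K.~P. Hart, \emph{On subcontinua and continuous images of
$\beta\mathbb{R}\setminus\mathbb{R}$}, arXiv:1401.3132.

\bibitem{FS}
I.~Farah and S.~Shelah, \emph{Rigidity of continuous quotients},
Journal of the Institute of Mathematics of Jussieu \textbf{15} (2016), 1--28.

\bibitem{FG}
N.~J. Fine and L.~Gillman, \emph{Extension of continuous functions
in~$\beta N$}, Bulletin of the American Mathematical Society \textbf{66}
(1960), 376--381.

\bibitem{GH}
L.~Gillman and M.~Henriksen, \emph{Rings of continuous functions in which every
finitely generated ideal is principal}, Transactions of the American
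Mathematical Society \textbf{82} (1956), 366--391.

\bibitem{vGS}
S.~J. van Gool and B.~Steinberg, \emph{Pro-aperiodic monoids via saturated
models}, arXiv:1609.07736.

\bibitem{Hart}
K.~P. Hart, \emph{The \v{C}ech-Stone compactification of the real line},
Recent Progress in General Topology (M.~Hu\v{s}ek and J.~van Mill, eds.),
North-Holland, Amsterdam, 1992, pp.~317--352.

\bibitem{Link}
D.~Linkhorn, \emph{The pseudofinite monadic second order theory of words},
arXiv:2202.07774.

\bibitem{Par}
I.~I. Parovi\v{c}enko, \emph{A universal bicompact of weight~$\aleph$},
Soviet Mathematics Doklady \textbf{4} (1963), 592--595.

\bibitem{RS}
J.~Rhodes and B.~Steinberg, \emph{The q-theory of finite semigroups},
Springer Monographs in Mathematics, Springer, New York, 2009.

\end{thebibliography}

\end{document}
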